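# Equivariant quantization of all conjugacy classes of a semisimple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashton and Mudrov completed the equivariant quantization of the semisimple conjugacy classes of the classical groups. We quantize every conjugacy class, semisimple or not, of every connected complex semisimple group. The main tool is a Jordan decomposition for the quantized coordinate ring: its flat equivariant quotients lying over a semisimple element $s$ correspond bijectively to those quotients of the Rees algebra of $U(\operatorname{Lie}Z_G(s))$ that are flat, equivariant and supported on the nilpotent cone. The bijection matches annihilators of simple highest weight modules. For semisimple classes this gives a complete classification and a presentation that is uniform in the type.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected semisimple complex group of any isogeny type, with Lie algebra $\mathfrak g$. Fix a maximal torus $T$ with Lie algebra $\mathfrak h$ and Weyl group $\mathsf W$, and positive roots with half-sum $\rho$. We use the invariant form defining the quantum group to identify reductive subalgebras with their duals. Put
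$$R=\mathbb C[[\hbar]],\qquad F=\mathbb C((\hbar)),\qquad q=e^{\pi i\hbar}.$$
For $\nu\in\mathfrak h^*[[\hbar]]$, define $q^{2\nu}\in T(R)$ by $\eta(q^{2\nu})=q^{2(\nu,\eta)}$.

Let $U$ be the Drinfeld–Jimbo algebra of $\mathfrak g$ over $R$. Let $\mathcal O=\mathbb C_\hbar[G]$ be the reflection equation algebra of $G$. It is a $U$-module algebra quantizing $\mathbb C[G]$ along the Semenov-Tian-Shansky (STS) bracket [M1]. This bracket is tangent to conjugacy classes.

An $R$-algebra with a locally finite action of $U$, or a rational action of a reductive group, is *admissible* if all its multiplicity spaces are free $R$-modules of finite rank.

Let $X$ be a conjugacy class or its closure. An *equivariant quantization* of $X$ is an admissible $U$-module algebra $B$ with $B/\hbar B=\mathbb C[X]$ as a $G$-algebra, inducing the STS bracket. It is *embedded* if $B$ is an equivariant quotient of $\mathcal O$ and the quotient map lifts restriction of functions.

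### 1.2. Known results

For semisimple classes of the classical groups, embedded quantizations, their equations and their highest weight realizations are due to Donin, Mudrov and Ashton [DM2, M2, M3, AM1, AM2]. The last case was the borderline family in $SO_N$ [AM1]. The group $G_2$ is treated in [BMO]. Mudrov [M4] gives a uniform treatment of the classical types, including vector bundles. He expects that, in all types, the modules attached to different points of $T$ in one class give the same quantization.

Star products on homogeneous spaces with reductive stabilizer were constructed in all types by Enriquez–Etingof [EE] and Enriquez–Etingof–Marshall [EEM].

For non-semisimple classes I know only special cases. Closures of regular classes in simply connected groups are covered by separation of variables [JL1]. Some non-semisimple orbits in type A are treated in [DM1, Do]. For the undeformed algebra $U(\mathfrak g)$, all nilpotent orbits have been quantized [Lo, LMM], as have the classical nilpotent orbit closures [Bry].

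### 1.3. New results

**Theorem A.** *Let $O$ be any conjugacy class of $G$.*

1. *There is an equivariant quantization $B$ of $O$, with a homomorphism of $U$-module algebras $\mathcal O\to B$ lifting restriction of functions.*
2. *If $\overline O$ is normal, this homomorphism is onto, so $B$ is an embedded quantization of $\overline O$.*
3. *Let $G$ be $SL_n$, $Sp_{2n}$ or $SO_N$. In the last case assume that $O$ is stable under $O_N$, which is automatic for odd $N$. Then $\overline O$ has an embedded quantization $B$, whether or not it is normal.*

*In each case the kernel of $\mathcal O\to B$ is the annihilator of a simple highest weight module.*

Fix $s\in T$. Let $K=Z_G(s)$, which may be disconnected, and let $\mathfrak k$ be its Lie algebra. Let $\mathcal U$ be the Rees algebra of $U(\mathfrak k)$. It is generated over $\mathbb C[\hbar]$ by the elements $\underline x=\hbar x$, $x\in\mathfrak k$, and is graded by $\deg\underline x=\deg\hbar=1$. Put $\mathcal U_R=\mathcal U\otimes_{\mathbb C[\hbar]}R$, so that $\mathcal U_R/\hbar=\mathbb C[\mathfrak k]$.

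**Theorem B (Jordan decomposition).** *There is a bijection $A\mapsto\operatorname{Ind}A$ between*

- *admissible $K$-equivariant quotients $A$ of $\mathcal U_R$ with $A/\hbar$ supported on the nilpotent cone of $\mathfrak k$, and*
- *admissible $U$-equivariant quotients $B$ of $\mathcal O$ with $B/\hbar$ supported on the elements whose semisimple part is conjugate to $s$.*

*If $A/\hbar=\mathbb C[Y]$, then $(\operatorname{Ind}A)/\hbar$ is the coordinate ring of the scheme $G\times^KY$, embedded in $G$ by $[g,x]\mapsto g\,s\,e^{2\pi ix}g^{-1}$.*

The invariants of an admissible quotient of $\mathcal O$ form a finite central $R$-algebra. So every admissible equivariant quotient is a finite product of those in Theorem B.

Let $\rho_{\mathfrak k}$ be the half-sum of the positive roots lying in $\mathfrak k$. For $\nu\in\mathfrak h^*[[\hbar]]$, let $L_{\mathfrak k}(\nu)$ be the simple highest weight $\mathfrak k$-module over $F$, and put
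$$A_\nu=\mathcal U_R\Big/\bigcap_{k\in K}k\cdot\operatorname{Ann}L_{\mathfrak k}(\nu),\qquad t_\nu=s\,q^{2(\nu+\rho_{\mathfrak k}-\rho)}.$$
Let $L(t)$ denote the simple module of the quantum group over $F$ whose highest weight $\lambda$ satisfies $q^{2\lambda}=t$.

**Theorem C.** *For every $s$ and $\nu$, the image of $\mathcal O$ in $\operatorname{End}L(t_\nu)$ is $\operatorname{Ind}A_\nu$.*

For $f$ with entries in $\mathcal O$, write $f(t)$ for its value at $t$; see §2.

**Theorem D.** *Let $O$ be the class of $s\in T$.*

1. *The embedded quantizations of $O$, as quotients of $\mathcal O$, are in bijection with the elements $\xi\in(\mathfrak k^*)^K[[\hbar]]$.*
2. *The quantization with parameter $\xi$ is the image of $\mathcal O$ in $\operatorname{End}L(t_\xi)$. For $w\in\mathsf W$, the pairs $(s,\xi)$ and $(ws,w\xi)$ give the same quotient.*
3. *Its ideal is generated by the elements $z-z(t_\xi)$ with $z\in\mathcal O^U$, together with the components of those $f\in(\mathfrak g\otimes\mathcal O)^U$ for which $f(t_\xi)=0$.*

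In §8 we make these relations finite for simply connected $G$, and show that the special weights used in [AM1] are forced.

The differential equations in §3 and their pentagon identity are essentially those of Enriquez–Etingof [EE], following Drinfeld [Dr1]. The monodromy identity is the octagon relation of the cyclotomic KZ equations [En, Bro]. We prove both in the form we need. The new steps are to evaluate this structure on quantizations with nilpotent support, to identify the universal case with a completion of $\mathcal O$, and to compare highest weight modules. The classical model is exponentiation and cross-sections for group-valued moment maps [AMM].

## 2. Preliminaries

The letters $V,W$ denote finite-dimensional $G$-modules, and $\mathbf 1$ is the trivial module. Let $\Omega\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor. Let $C$ and $C^{\mathfrak k}$ be the Casimir elements of $\mathfrak g$ and $\mathfrak k$.

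**The Drinfeld category.** Let $\mathcal C$ be the category with objects $V$, morphisms $\operatorname{Hom}_G(V,W)\otimes R$, braiding $c=\mathrm{flip}\circ q^{\Omega}$, and the KZ associator $\Phi$. Thus $g_0=g_1\Phi$, where $g_0\sim w^{\hbar\Omega_{12}}$ at $0$ and $g_1\sim(1-w)^{\hbar\Omega_{23}}$ at $1$ solve
$$g'=\hbar\Big(\frac{\Omega_{12}}{w}+\frac{\Omega_{23}}{w-1}\Big)g.$$
By [Dr1], $\mathcal C$ is braided equivalent to the category of the corresponding $U$-modules. The equivalence preserves weight spaces and is the identity modulo $\hbar$. We use it to identify the two categories, and also their categories of locally finite modules.

For an algebra $B$ among these modules, put
$$B(V,W)=\operatorname{Hom}_U(V,W\otimes B).$$
These are the equivariant right $B$-linear maps $V\otimes B\to W\otimes B$, and we compose them as such.

**The algebra $\mathcal O$.** The following facts are standard; see [Dr2, JL1, M1]. As a module, $\mathcal O=\bigoplus V^*\otimes V\otimes R$, summed over irreducible $V$. It is spanned by the entries of matrices $Q_V\in\mathcal O(V,V)$. These are natural in $V$ and reduce to $g\mapsto g_V$ modulo $\hbar$. The product is determined by
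$$Q_{\mathbf 1}=1,\qquad Q_{V\otimes W}=c^{-1}(1_W\otimes Q_V)\,c\,(1_V\otimes Q_W).\tag{1}$$
Hence any natural family in $B(V,V)$ satisfying (1) defines an equivariant algebra homomorphism $\mathcal O\to B$.

The assignment $Q_V\mapsto\mathcal R_{21}\mathcal R$ embeds $\mathcal O$ in $U$ with the adjoint action. We choose conventions with $\mathcal R\in U(\mathfrak b_-)\widehat\otimes U(\mathfrak b_+)$. On a module of highest weight $t$, the diagonal matrix coefficient of the highest vector is then the linear map $Q_V\mapsto t_V$. We denote it by $f\mapsto f(t)$.

The invariants $\mathcal Z=\mathcal O^U$ are central, and quantum traces identify $\mathcal Z$ with $R[T]^{\mathsf W}$. Under this identification, the central character of highest weight $t$ is evaluation at $tq^{2\rho}$.

For irreducible $V$ we have
$$\prod_{\eta}\big(Q_V-q^{(\eta,\eta)-C_V}\,e^\eta\big)=0.\tag{2}$$
Here $\eta$ runs over the weights of $V$, and the coefficients of the expanded polynomial lie in $R[T]^{\mathsf W}$. Indeed, $Q_V$ acts on a summand $V_{\lambda+\eta}\subset V\otimes V_\lambda$ by $q^{2(\lambda+\rho,\eta)+(\eta,\eta)-C_V}$, and finite-dimensional modules separate $U$.

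**Lemma 1.** *Each $\mathcal O(V,W)$ is finitely generated over $\mathcal Z$.*

*Proof.* Filter $\mathcal O$ by placing $V_\lambda^*\otimes V_\lambda$ in degree $\sum_{\alpha>0}(\lambda,\alpha^\vee)$. By (1) this is an algebra filtration, and its steps have finite rank. The commutative algebra $\operatorname{gr}\mathbb C[G]$ is generated by the summands corresponding to generators of the monoid of dominant weights. By Hilbert's theorem, its modules of covariants are finitely generated over its invariants. Lifts of homogeneous generators generate $\mathcal O(V,W)$, by Nakayama's lemma in each degree and induction on the degree. ∎

**The slice theorem.** The class of $s$ is closed, and a neighbourhood of $s$ in $K$ is an étale slice to it. Let $\mathfrak m_0\subset\mathbb C[G]^G$ be the maximal ideal of $s$. By Luna's theorem [Lu], restriction along $x\mapsto se^{2\pi ix}$ gives an isomorphism
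$$\big((V\otimes\mathbb C[G])^G\big)^{\wedge}_{\mathfrak m_0}\ \xrightarrow{\ \sim\ }\ (V\otimes\mathbb C[[\mathfrak k]])^K.\tag{3}$$

**Hamiltonian algebras.** Let $Z=\mathcal U^K$ and let $\widehat Z$ be its degree completion, a complete local Noetherian ring. The isotypic components of $\mathcal U$ are finite over $Z$. Hence $\widehat{\mathcal U}=\mathcal U\otimes_Z\widehat Z$ is the direct sum of their degree completions. It has no $\hbar$-torsion.

A *Hamiltonian algebra* is an $R$-algebra $A$ with a rational $K$-action and an equivariant homomorphism $\mu:\mathcal U_R\to A$ such that
$$[\mu(\underline x),a]=\hbar\,x\cdot a.$$
We say $A$ is *of nilpotent type* if it is admissible and the positive degree elements of $Z$ are nilpotent in $A/\hbar$. In that case $\mu$ extends to $\widehat{\mathcal U}$ by continuity.

Let $A$ be of nilpotent type, or let $A=\widehat{\mathcal U}$. For finite-dimensional $K$-modules $E,E'$, put
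$$A(E,E')=(\operatorname{Hom}(E,E')\otimes A)^K.$$
This module is $\hbar$-adically complete and torsion-free. Define a homomorphism $\delta_E:\widehat{\mathcal U}\to\operatorname{End}E\otimes\widehat{\mathcal U}$ by $\underline x\mapsto\hbar x_E+\underline x$. Suppressing $\mu$, we have
$$\varphi\,\delta_E(y)=\delta_{E'}(y)\,\varphi\qquad(\varphi\in A(E,E'),\ y\in\widehat{\mathcal U}).\tag{4}$$
For $y=\underline x$ this is the invariance of $\varphi$. The general case follows by multiplicativity and continuity.

## 3. The twisted KZ equations

All computations in this section take place in the complete graded algebras $\widehat{\mathcal U}(E,E)$, with $E=V_1\otimes\dots\otimes V_n$. Their graded pieces are finite-dimensional. Analytic statements are meant in each degree separately.

### 3.1. Flatness

Choose $\theta\in1+i\mathbb R$ such that $\ell(a):=\operatorname{Re}(a\theta)\notin\mathbb Z$ whenever $e^{-2\pi ia}\ne1$ is an eigenvalue of $\operatorname{Ad}s$. Only countably many $\theta$ are excluded. We use the same $\theta$ for all conjugates of $s$.

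Write $\mathfrak g=\bigoplus\mathfrak g_a$, where $\operatorname{Ad}s=e^{-2\pi ia}$ on $\mathfrak g_a$ and either $a=0$ or $0<\ell(a)<1$. Then $\mathfrak g_0=\mathfrak k$, and $\mathfrak g_a$ is dual to $\mathfrak g_{1-a}$ for $a\neq0$. Let $\Omega^a$ be the component of $\Omega$ with first leg in $\mathfrak g_a$, and put $\omega=\Omega^0$. Define
$$\psi_a(u)=\frac{e^{au}}{e^u-1},\qquad \phi_0=\frac{\psi_0+\psi_1}2,\qquad \phi_a=\psi_a\ \ (a\ne0),\qquad r(u)=\sum_a\phi_a(u)\Omega^a.$$
The function $r$ is $K$-invariant, has its poles in $2\pi i\mathbb Z$, and satisfies
$$r_{21}(-u)=-r(u),\qquad r(u)=\Omega/u+O(1),\qquad r(u+2\pi i)=s_1^{-1}r(u)s_1.$$
Moreover $r(\theta x+2\pi iy)\to\pm\omega/2$ exponentially as $x\to\pm\infty$, for bounded real $y$.

Let $x_b$ be an orthonormal basis of $\mathfrak k$. Put $y_i=\sum_bx_b^{(i)}\underline x_b$, $\omega_{ii}=C^{\mathfrak k}_i$, $u_{ij}=u_i-u_j$, and
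$$\Lambda_i=y_i+\frac\hbar2\sum_{j=1}^n\omega_{ij},\qquad D_i=\Lambda_i+\hbar\sum_{j\ne i}r_{ij}(u_{ij}).$$

**Lemma 2.** *For $n=3$, the connection $d-\sum D_i\,du_i$ is flat.*

*Proof.* Skew-symmetry of $r$ gives $\partial_iD_j=\partial_jD_i$. By $\mathfrak k$-invariance,
$$[r_{12},\Lambda_1+\Lambda_2]=[\Lambda_1,r_{23}]=[r_{13},\Lambda_2]=0.$$
The relations $[y_i,y_j+\hbar\omega_{ij}]=0$ and $[\omega_{ij},\omega_{ik}+\omega_{jk}]=0$ give $[\Lambda_1,\Lambda_2]=-\frac{\hbar^2}4[\omega_{13},\omega_{23}]$. So $[D_1,D_2]=0$ amounts to
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\tfrac14[\omega_{13},\omega_{23}].\tag{5}$$

The component of the left side in $\mathfrak g_a\otimes\mathfrak g_b\otimes\mathfrak g_c$ is that of $[\Omega_{13},\Omega_{23}]$, multiplied by
$$\phi_b(u_{21})\phi_c(u_{31})+\phi_a(u_{12})\phi_c(u_{32})+\phi_a(u_{13})\phi_b(u_{23}).$$
Only triples with $m=a+b+c\in\mathbb Z$ occur. With $\psi$ in place of $\phi$ and $z_i=e^{u_i}$, this multiplier equals
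$$z_1^az_2^bz_3^c\sum_i\frac{z_i^{2-m}}{\prod_{j\ne i}(z_i-z_j)}.$$
It is $0$ for $m=1,2$, and is $1$ for $(a,b,c)=(0,0,0)$ or $(1,1,1)$.

Passing from $\psi$ to $\phi$ averages each zero index over $\{0,1\}$. If $(a,b,c)\neq(0,0,0)$, only $m=1,2$ arise and the average is $0$. Otherwise the average is $2/8$. This proves (5). ∎

### 3.2. The associator and its two identities

Put
$$H_V=\sum_b x_b\otimes\underline x_b+\frac\hbar2C^{\mathfrak k}_V,\qquad Y_V=s_V\,e^{2\pi iH_V}.$$
We have $2\hbar H_V=\delta_V(z)-z$ for the central element $z=\sum\underline x_b^2$. By (4), $H_V$ is central in $\widehat{\mathcal U}(V,V)$. So is $Y_V$, since $s$ acts trivially on $\widehat{\mathcal U}$.

We use leg notation. A superscript $12$ means evaluation on $V_1\otimes V_2$. A suffix $|3$ means that $\delta_{V_3}$ is applied to the $\widehat{\mathcal U}$-leg. For example,
$$H^{1|2}=H^1+\hbar\omega_{12},\qquad H^{12}=H^{1|2}+H^2,\qquad Y^{12}=Y^{1|2}Y^2.$$
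Here $H^{1|2}$ and $H^2$ commute by (4).

For $n=2$ consider
$$f'(u)=D(u)f(u),\qquad D(u)=H^1+\tfrac\hbar2\omega+\hbar r(u).\tag{6}$$
Since $D$ has degree one, iterated integration gives unique solutions on the ray $\theta\mathbb R_{>0}$ with
$$f_0=(1+O(u))\,u^{\hbar\Omega}\quad(u\to0),\qquad f_+=(1+O(e^{-\gamma|u|}))\,e^{uH^{1|2}}\quad(u\to\theta\infty).$$
Here and below $\gamma$ denotes some positive constant. Define $\Psi=\Psi_{V_1,V_2}$ by $f_0=f_+\Psi$.

The element $\Psi$ is natural in $V_1$ and $V_2$. It equals $1$ if either module is trivial, and $\Psi\equiv1\pmod\hbar$. In each of these cases (6) has constant coefficients and $f_0=f_+$.

**Proposition 3.** *The following identities hold:*
$$\Psi^{1,2|3}\,\Psi^{12,3}=\Psi^{2,3}\,\Psi^{1,23}\,\Phi,\tag{7}$$
$$Y^{1|2}=\Psi\,q^{\Omega}\,\Psi_{21}^{-1}\,Y^1\,\Psi_{21}\,q^{\Omega}\,\Psi^{-1}.\tag{8}$$

*Proof of (7).* Set $(u_1,u_2,u_3)=(u+v,v,0)$ with $(u,v)\in\theta\mathbb R_{>0}^2$. This region is simply connected, and the connection form is $D_1du+(D_1+D_2)dv$. For large $L$ put $\varepsilon=e^{-L}$. Consider five points $p_j$, with normalizing matrices $N_j$ evaluated at them:
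$$\begin{array}{ll}
p_1=\theta(\varepsilon^2,\varepsilon),&N_1=u^{\hbar\Omega_{12}}v^{\hbar(\Omega_{13}+\Omega_{23})},\\
p_2=\theta(\varepsilon,\varepsilon^2),&N_2=v^{\hbar\Omega_{23}}u^{\hbar(\Omega_{12}+\Omega_{13})},\\
p_3=\theta(L,\varepsilon^2),&N_3=v^{\hbar\Omega_{23}}e^{uH^{1|23}},\\
p_4=\theta(L,L),&N_4=e^{(u+v)H^{1|23}}e^{vH^{2|3}}=e^{uH^{1|23}}e^{vH^{12|3}},\\
p_5=\theta(\varepsilon^2,L),&N_5=u^{\hbar\Omega_{12}}e^{vH^{12|3}}.
\end{array}$$
Let $T_{kj}$ be parallel transport along the segment from $p_j$ to $p_k$. We compare it with the following model solutions, where $g$ solves the KZ equation of §2 and $f$ solves (6):
$$\begin{array}{lll}
\text{segment}&\text{model solution}&\lim N_k^{-1}T_{kj}N_j\\ \hline
p_1\to p_2&g\big(\tfrac u{u+v}\big)(u+v)^{\hbar(\Omega_{12}+\Omega_{13}+\Omega_{23})}&\Phi\\
p_2\to p_3&f^{1,23}(u)\,v^{\hbar\Omega_{23}}&\Psi^{1,23}\\
p_3\to p_4&f^{2,3}(v)\,e^{(u+v)H^{1|23}}&\Psi^{2,3}\\
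p_1\to p_5&f^{12,3}(v)\,u^{\hbar\Omega_{12}}&\Psi^{12,3}\\
p_5\to p_4&f^{1,2|3}(u)\,e^{vH^{12|3}}&\Psi^{1,2|3}
\end{array}$$
In each model the two factors commute. On each segment the true and model connection forms differ by a form of $L^1$-norm $O(e^{-\gamma L})$, for the following reasons.

- On the first segment, $r(u)-\Omega/u$ is bounded and the length is $O(\varepsilon)$.
- On the second and fourth, $r(\,\cdot+\theta\varepsilon^2)-r$ has $L^1$-norm $O(\varepsilon)$ on $\theta[\varepsilon,\infty)$.
- On the third and fifth, the terms $r_{ij}$ with large argument are exponentially close to $\omega_{ij}/2$.

The connection forms have $L^1$-norm $O(L)$. So in each degree all transports and all $N_j^{\pm1}$ grow at most polynomially in $L$, and exponentially small errors do not affect the limits.

Up to such errors, the model with $f_0$ (or $g_0$) equals $N_j$ at the initial point, and the model with $f_+$ (or $g_1$) equals $N_k$ at the final point. This gives the last column. Lemma 2 gives $T_{45}T_{51}=T_{43}T_{32}T_{21}$, and (7) follows as $L\to\infty$.

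*Proof of (8).* Write $u=\theta x+2\pi iy$ with $x,y$ real. The solution $f_+$ extends to the half-plane $x>0$, with the same asymptotics for bounded $y$. Since $D(u)+D_{21}(-u)=H^{12}$ is central, the map
$$f\mapsto f_{21}(-u)e^{uH^{12}}$$
preserves solutions of (6). It sends $f_+$ to the solution $f_-\sim e^{uH^1}$ on $x<0$. It sends $f_0$ to $f_-\Psi_{21}$, which therefore behaves like $(-u)^{\hbar\Omega}$ at $0$.

Continue $f_+$ across $x=0$, through the gap $0<y<1$ or through the gap $-1<y<0$. The results are $f_-M_+$ and $f_-M_-$ respectively, where
$$M_\pm=\Psi_{21}\,q^{\pm\Omega}\,\Psi^{-1}.$$
The map $f\mapsto s_1f(u+2\pi i)$ also preserves solutions. It sends $f_+$ to $f_+Y^{1|2}$ and $f_-$ to $f_-Y^1$. It turns continuation through the upper gap into continuation through the lower gap. Hence $M_-Y^{1|2}=Y^1M_+$, which is (8). ∎

## 4. Induction

Let $A$ be of nilpotent type, or let $A=\widehat{\mathcal U}$. Put
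$$B=\operatorname{Ind}A=(\mathbb C[G]\otimes A)^K.$$
Frobenius reciprocity identifies $\operatorname{Hom}_G(V,B)$ with $A(V,\mathbf 1)$. In particular, $B$ is admissible when $A$ is.

For $a\in A(V,\mathbf 1)$ and $b\in A(W,\mathbf 1)$, define
$$a*b=a\circ(1_V\otimes b)\circ\Psi_{V,W}\in A(V\otimes W,\mathbf 1).\tag{9}$$
This is natural in $V$ and $W$, so it defines an equivariant product $B\otimes_RB\to B$. It is the internal endomorphism algebra construction for a module category [Os].

**Proposition 4.** *The product (9) makes $B$ a $U$-module algebra, functorially in $A$. Modulo $\hbar$ it is the pointwise product. There are bijections $B(V,W)\to A(V,W)$, $\psi\mapsto\psi^\flat$, which preserve composition, fix the morphisms of $\mathcal C$, reduce modulo $\hbar$ to evaluation at $1\in G$, and satisfy*
$$(1_{V'}\otimes\psi)^\flat=\Psi_{V',W}^{-1}\,(1_{V'}\otimes\psi^\flat)\,\Psi_{V',V}.\tag{10}$$

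*Proof.* By (4),
$$(a*b)*d=a_1b_2d_3\,\Psi^{1,2|3}\Psi^{12,3},\qquad a*(b*d)=a_1b_2d_3\,\Psi^{2,3}\Psi^{1,23}.$$
So (7) gives associativity with respect to $\Phi$. The unit is $1$, and the classical limit is pointwise because $\Psi\equiv1$.

Write $\psi\in B(V,W)$ as $(1\otimes b)\varphi$, with $\varphi:V\to W\otimes V_3$ in $\mathcal C$ and $b:V_3\to B$. Regard $b$ as an element of $A(V_3,\mathbf 1)$ and set
$$\psi^\flat=(1\otimes b)\,\Psi_{W,V_3}\,\varphi.$$
Naturality of $\Psi$ makes this independent of the factorization. Modulo $\hbar$ it is the Frobenius isomorphism. Source and target are complete and torsion-free, so it is bijective.

Let $\psi'=(1\otimes b')\varphi'$, with $\varphi':W\to V_1\otimes V_2$. By (9), (7) and (4),
$$\begin{aligned}
(\psi'\psi)^\flat&=b'_2b_3\,\Psi^{2,3}\Psi^{1,23}\Phi\,(\varphi'\otimes1)\varphi\\
&=b'_2b_3\,\Psi^{1,2|3}\Psi^{12,3}(\varphi'\otimes1)\varphi=\psi'^\flat\psi^\flat.
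\end{aligned}$$
Similarly,
$$(1\otimes\psi)^\flat=b_3\,\Psi^{12,3}\Phi^{-1}(1\otimes\varphi)=b_3\,(\Psi^{1,2|3})^{-1}\Psi^{2,3}\Psi^{1,23}(1\otimes\varphi).$$
This equals the right side of (10), by (4) and naturality. ∎

**Proposition 5.** *There is a homomorphism of $U$-module algebras $\pi:\mathcal O\to\operatorname{Ind}A$, functorial in $A$, with*
$$\pi(Q_V)^\flat=X_V:=q^{-C_V}\,s_V\,e^{2\pi iH_V}.\tag{11}$$
*Modulo $\hbar$, it is pullback along $[g,x]\mapsto g\,s\,e^{2\pi ix}g^{-1}$, followed by $\mu$.*

*Proof.* The family $X_V$ is natural and $X_{\mathbf 1}=1$. By (10), the right side of (1) corresponds to
$$q^{-\Omega}\,\Psi_{21}^{-1}X^1\Psi_{21}\,q^{\Omega}\,\Psi^{-1}X^2\Psi.$$
By (8), this equals
$$q^{-C_1-C_2-2\Omega}\,\Psi^{-1}Y^{1|2}Y^2\Psi=q^{-C_{V\otimes W}}\,\Psi^{-1}Y^{12}\Psi=X_{V\otimes W},$$
since $Y^{12}$ is central. So (1) holds. Modulo $\hbar$, the matrix $X_V$ is the function $x\mapsto(se^{2\pi ix})_V$, which gives the last claim. ∎

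## 5. Proof of Theorem B

Let $\mathfrak m\subset\mathcal Z$ be the preimage of $\mathfrak m_0$. Let $\widehat{\mathcal Z}$ be the $\mathfrak m$-adic completion, and put $\widehat{\mathcal O}=\mathcal O\otimes_{\mathcal Z}\widehat{\mathcal Z}$.

**Proposition 6.** *The map $\pi$ extends to an isomorphism $\widehat{\mathcal O}\cong\operatorname{Ind}\widehat{\mathcal U}$. In particular, $\widehat{\mathcal Z}\cong\widehat Z$ and $\widehat{\mathcal O}(V,W)\cong\widehat{\mathcal U}(V,W)$, compatibly with composition.*

*Proof.* The invariants of $\operatorname{Ind}\widehat{\mathcal U}$ are $\widehat Z$. By (9) they act on multiplicity spaces by ordinary multiplication. By Proposition 5, $\pi$ maps $\mathfrak m$ into the maximal ideal of $\widehat Z$. So $\pi$ extends to $\widehat{\mathcal O}$.

By Lemma 1, the multiplicity spaces of $\widehat{\mathcal O}$ are finite over $\widehat{\mathcal Z}$, hence $\hbar$-adically complete and separated. On each of them the map reduces modulo $\hbar$ to the isomorphism (3). The target is complete and torsion-free, so the map is bijective. ∎

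**Lemma 7.** *The map $J\mapsto\operatorname{Ind}J$ is a bijection from $K$-stable two-sided ideals of $\widehat{\mathcal U}$ to $U$-stable two-sided ideals of $\operatorname{Ind}\widehat{\mathcal U}$.*

*Proof.* By (9), $\operatorname{Ind}J$ is an ideal. Every irreducible $K$-module occurs in some $G$-module, so $\operatorname{Ind}J$ determines $J$.

Conversely, let $I$ be a stable ideal, and put
$$I(V)=\operatorname{Hom}_G(V,I)\subset\widehat{\mathcal U}(V,\mathbf 1).$$
Since $I$ is a right ideal, Proposition 4 shows that these spaces are closed under precomposition with $\widehat{\mathcal U}(V',V)$. In particular they are closed under precomposition with $\operatorname{Hom}_K(V',V)$.

Let $J\subset\widehat{\mathcal U}$ be the sum of the images of all $a\in I(V)$, over all $V$. Complete reducibility for $K$ gives $I(V)=\operatorname{Hom}_K(V,J)$. Thus $I=\operatorname{Ind}J$.

Let $a\in I(V)$ and $b\in\widehat{\mathcal U}(W,\mathbf 1)$. Precomposing $a*b$ and $b*a$ with $\Psi^{-1}$ shows that $a_1b_2$ and $b_1a_2$ take values in $J$. The images of all such $b$ span $\widehat{\mathcal U}$. So $J$ is a two-sided ideal. ∎

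The multiplicity spaces of the two quotients are related by
$$\operatorname{Hom}_G(V,\operatorname{Ind}\widehat{\mathcal U}/\operatorname{Ind}J)=\operatorname{Hom}_K(V,\widehat{\mathcal U}/J).$$
So one quotient is admissible exactly when the other is.

It remains to remove the completions. Let $B$ be a quotient of $\mathcal O$ as in Theorem B. A power of $\mathfrak m$ kills $B/\hbar$, so the multiplicity spaces of $B$ are $\mathfrak m$-adically complete. Hence the quotient map extends uniquely to $\widehat{\mathcal O}$.

Conversely, let $B$ be an admissible quotient of $\widehat{\mathcal O}$. Then $B^U/\hbar$ is a finite-dimensional quotient of the local ring $\widehat{\mathcal Z}$, so a power of $\mathfrak m$ kills $B/\hbar$. Hence $\mathcal O\to B/\hbar$ is onto and has the required support. By Nakayama's lemma on each multiplicity space, $\mathcal O\to B$ is onto.

The same argument identifies the admissible quotients of $\widehat{\mathcal U}$ with the quotients of $\mathcal U_R$ in Theorem B. The classical limit is given by Proposition 5. ∎

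## 6. Proof of Theorem C

The algebra $A_\nu$ is torsion-free. The ring $Z$ acts on it by scalars in $R$, with positive degree elements acting by multiples of $\hbar$. So $A_\nu$ is of nilpotent type.

We use the following published results.

**(I)** For connected $K$, the $Z$-module $\mathcal U(\mathbf 1,V)$ is free of rank $\dim V[0]$. Modulo $\hbar$, evaluation at a regular point of $\mathfrak h$ identifies its fibre with the zero weight space $V[0]$ [Ko].

**(II)** Suppose that no $(\nu+\rho_{\mathfrak k},\alpha^\vee)$, for $\alpha$ a positive root of $\mathfrak k$, is a negative integer. Then the Verma module $M_{\mathfrak k}(\nu)$ is projective in the BGG category, and every ad-finite endomorphism of it comes from $U(\mathfrak k)$ [BG].

**(III)** Let $G$ be simply connected, let $\kappa\supset F$ be a field, and let $t\in T(\kappa)$. Suppose that $\alpha(tq^{2\rho})\ne q^{n(\alpha,\alpha)}$ for all $\alpha>0$ and $n\ge1$. Then the quantum Verma module $M(t)$ is simple [DK], and its annihilator in $\mathcal O\otimes_R\kappa$ is generated by the kernel of its central character [JL2]. These statements express the non-vanishing of the quantum Shapovalov and PRV determinants, so they are unaffected by field extension.

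Let $M$ be a Verma module, classical or quantum. Let $M^\vee$ be the dual Verma module and $\iota:M\to M^\vee$ the canonical map, whose image over a field is the simple module. Projection to the highest weight line identifies $\operatorname{Hom}(M,V\otimes M^\vee)$ with $V[0]$, with scalars extended to the ground ring.

For $f\in\mathcal O(\mathbf 1,V)$, the map $f\circ\iota$ corresponds to $f(t)$. Therefore
$$f\text{ annihilates }L(t)\iff f(t)=0.\tag{12}$$
The same statement holds for $L_{\mathfrak k}(\nu)$, with the Harish-Chandra projection in place of $f(t)$.

Assume first that $G$ is simply connected, so that $K$ is connected. We work with the universal weight. Let $S$ be the ring of formal power series in $\hbar$ and the elements $\underline h$, $h\in\mathfrak h$, and set $\nu(h)=\underline h/\hbar$. Then $t_\nu\in T(S)$. Every weight in $\mathfrak h^*[[\hbar]]$ arises from a specialization $S\to R$.

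**Step 1: the central characters agree.** Let $\chi:\mathcal Z\to\widehat Z\to S$ be $\pi$ followed by the central character of $M_{\mathfrak k}(\nu)$. We claim that $\chi$ is evaluation at
$$\tau=t_\nu q^{2\rho}=sq^{2(\nu+\rho_{\mathfrak k})}.$$
This holds modulo $\hbar$ by Proposition 5.

The reduction of $\tau$ has trivial stabilizer in $\mathsf W$, so $T\to T/\mathsf W$ is étale there. Over $\operatorname{Frac}(S/\hbar)[[\hbar]]$, the character $\chi$ is therefore evaluation at a point $\tau'\equiv\tau\pmod\hbar$.

Let $V$ be irreducible with highest weight $\eta$. By (11), $X_V$ acts on the product of the highest vectors in $V\otimes M_{\mathfrak k}(\nu)$ by $\eta(\tau)q^{(\eta,\eta)-C_V}$. By (2), this equals $\eta'(\tau')q^{(\eta',\eta')-C_V}$ for some weight $\eta'$ of $V$. Reduction modulo $\hbar$ forces $\eta'=\eta$. So $\eta(\tau')=\eta(\tau)$ for all dominant $\eta$, and $\tau'=\tau$.

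**Step 2: two modules over one category.** By Step 1 and Proposition 6, we may identify
$$\mathcal E(V,W):=\mathcal U(V,W)\otimes_ZS=\mathcal O(V,W)\otimes_{\mathcal Z}S,$$
compatibly with composition. The Harish-Chandra projection and evaluation at $t_\nu$ give two maps
$$p_V,\ p'_V:\mathcal E(\mathbf 1,V)\to V[0]\otimes S.$$
Modulo $\hbar$, both restrict a covariant to $se^{2\pi i\mathfrak h}$. By (I), they are congruent square matrices whose determinants are nonzero modulo $\hbar$. Put
$$\Gamma_V=p_V\,(p'_V)^{-1},$$
a matrix over $\operatorname{Frac}S$.

Over $S[\hbar^{-1}]$, the category $\mathcal E$ acts by composition on both families
$$P(V)=\operatorname{Hom}\big(M_{\mathfrak k}(\nu),V\otimes M^\vee_{\mathfrak k}(\nu)\big),\qquad P'(V)=\operatorname{Hom}\big(M(t_\nu),V\otimes M^\vee(t_\nu)\big).$$
Each of these spaces is identified with $V[0]\otimes S[\hbar^{-1}]$, and both $p_V$ and $p'_V$ are given by $f\mapsto f\circ\iota$. So over $\operatorname{Frac}S$ the maps $\Gamma_V:P'(V)\to P(V)$ intertwine the two actions of $\mathcal E$. Also $\Gamma_{\mathbf 1}=1$.

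**Step 3: $\Gamma_V$ is invertible over $S$.** Since $S$ is factorial, regularity can be checked at each height one prime $\mathfrak p$. For a positive root $\alpha$ of $\mathfrak k$ and $n\ge1$, put
$$\varpi_{\alpha,n}=\hbar\big((\nu+\rho_{\mathfrak k},\alpha^\vee)-n\big).$$
This is a linear form in $S$. Let $\kappa$ be the residue field of $\mathfrak p$.

*Case $\mathfrak p=(\hbar)$.* By Step 2, $\Gamma_V$ is regular at $\mathfrak p$ and congruent to $1$.

*Case where $\mathfrak p$ contains neither $\hbar$ nor any $\varpi_{\alpha,n}$.* The element $\alpha(\tau)-q^{n(\alpha,\alpha)}$ is a unit of $S$ if $\alpha(s)\neq1$. Otherwise it is a unit times $\varpi_{\alpha,n}$. So (III) applies over $\kappa$. With (12) it shows that $p'_V\otimes\kappa$ is injective, hence bijective. Thus $\Gamma_V$ is regular at $\mathfrak p$.

*Case $\mathfrak p=(\varpi)$ with $\varpi=\varpi_{\alpha,n}$.* The only linear forms in $\mathfrak p$ are the scalar multiples of $\varpi$. So (II) applies to $M=M_{\mathfrak k}(\nu)$ over $\kappa$. We claim:

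> For each nonzero $w\in P(V)\otimes\kappa$ there is $\varphi\in\mathcal E(V,\mathbf 1)\otimes\kappa$ with $\varphi w=\iota$.

Indeed, $w$ gives a nonzero map $V^*\otimes M\to M^\vee$. Its image contains the simple socle $\iota(M)$. By projectivity, $\iota$ lifts to a map $M\to V^*\otimes M$. The components of this lift are ad-finite, so they come from $U(\mathfrak k)$.

Let $N\subset\operatorname{Hom}_\kappa(M,M^\vee)$ be the ad-stable span of the components of $w$. We have shown that $\iota\in N\,U(\mathfrak k)=U(\mathfrak k)\,N$. By complete reducibility, the invariant $\iota$ lifts to an invariant $\varphi$ under the surjection $V^*\otimes U(\mathfrak k)\to U(\mathfrak k)N$. This proves the claim.

Suppose $\Gamma_V$ has a pole at $\mathfrak p$. Then there are $v\in P'(V)_{\mathfrak p}$ and $m>0$ such that $w=\varpi^m\Gamma_Vv$ lies in $P(V)_{\mathfrak p}$ and is nonzero modulo $\varpi$. By the claim, $\varphi w$ is a unit of $S_{\mathfrak p}$ for some $\varphi\in\mathcal E(V,\mathbf 1)_{\mathfrak p}$. But Step 2 gives
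$$\varphi w=\varpi^m\varphi v\in\varpi S_{\mathfrak p},$$
a contradiction.

So $\Gamma_V$ has entries in $S$. It is congruent to $1$ modulo $\hbar$, and therefore invertible.

**Step 4: conclusion.** Specialize $S\to R$ at the given weight. By Step 3, the specializations of $p_V$ and $p'_V$ have the same kernel. By (12), an element $f\in\mathcal O(\mathbf 1,V)$ annihilates $L(t_\nu)$ exactly when $\pi(f)^\flat$ annihilates $L_{\mathfrak k}(\nu)$. A stable ideal is determined by its multiplicity spaces. So
$$\operatorname{Ann}L(t_\nu)=\ker(\mathcal O\to\operatorname{Ind}A_\nu),$$
and this map is onto by Theorem B.

For general $G$, lift $s$ to the simply connected cover. The algebra $\mathcal O$ is a subalgebra of the corresponding algebra for the cover, and $\pi(f)^\flat$ is given by the same formula for both groups. For $f\in\mathcal O(\mathbf 1,V)$ it is invariant under all of $K$. So it annihilates $L_{\mathfrak k}(\nu)$ exactly when it vanishes in $V\otimes A_\nu$. The theorem follows. ∎

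## 7. Proof of Theorem A

Choose $s\,e^{2\pi ie}\in O$ with $s\in T$ and $e\in\mathfrak k$ nilpotent. Put $\mathbb O=K\cdot e$. Then $O\cong G\times^K\mathbb O$.

**Part (1).** Let $\mathbb O_0=K^\circ\cdot e$, and let $K_1\subset K$ be its stabilizer. The variety $\operatorname{Spec}\mathbb C[\mathbb O_0]$ is a conical symplectic singularity, with bracket of degree $-1$. By [Lo] it has a canonical filtered quantization $\mathcal A_0$, the one with parameter $0$. By [LMM, §5.1], the action of a reductive group of graded Poisson automorphisms lifts to $\mathcal A_0$. In particular, $K_1$ acts on $\mathcal A_0$.

We need an equivariant quantum comoment map. The Lie algebra $\mathcal A_{0,\le1}$ is a central extension of $\mathbb C[\mathbb O_0]_1$ by $\mathbb C$. By Whitehead's lemmas, the classical comoment map has a unique lift to a Lie homomorphism $\mu:\mathfrak k\to\mathcal A_{0,\le1}$ vanishing on the centre. Uniqueness makes $\mu$ equivariant under $K_1$.

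For $x\in\mathfrak k$, the derivation $a\mapsto[\mu(x),a]-x\cdot a$ kills $\mu(\mathfrak k)$. If it were nonzero, its leading term would be a nonzero derivation of $\mathbb C[\mathbb O_0]$ killing $\mathbb C[\overline{\mathbb O}_0]$. This is impossible, since the two rings have the same fraction field. So $\mu$ is a quantum comoment map.

Let $\mathcal A$ be the algebra of $K_1$-equivariant maps $K\to\mathcal A_0$, a finite product of copies of $\mathcal A_0$. It is a filtered $K$-algebra with a quantum comoment map, and $\operatorname{gr}\mathcal A=\mathbb C[\mathbb O]$. Hence
$$A=\operatorname{Rees}(\mathcal A)\otimes_{\mathbb C[\hbar]}R$$
is a Hamiltonian algebra of nilpotent type.

By Propositions 4 and 5, $B=\operatorname{Ind}A$ is admissible, $B/\hbar=\mathbb C[O]$, and $\pi$ lifts restriction of functions. Since $\pi$ is a homomorphism, the bracket induced by $B$ agrees with the STS bracket on $\mathbb C[\overline O]$. It therefore agrees with it on $\mathbb C[O]$, which has the same fraction field.

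**Part (2).** The boundary of $O$ has codimension at least two. If $\overline O$ is normal, then $\mathbb C[O]=\mathbb C[\overline O]$. So $\pi$ is onto modulo $\hbar$, and hence onto by Nakayama's lemma.

**Part (3).** For $SL_n$, nilpotent orbit closures in $\mathfrak k$ are normal [KP]. So $\overline O\cong G\times^K\overline{\mathbb O}$ is normal, and (2) applies.

In the other cases, let $K'$ be the centralizer of $s$ in $Sp_{2n}$ or $O_N$. It is a product of general linear, symplectic and full orthogonal groups. The stability hypothesis gives $K'\cdot e=K\cdot e$.

Brylinski [Bry] proved that every nilpotent orbit closure of $GL_m$, $Sp_{2m}$ or $O_m$ has its ideal equal to $\operatorname{gr}J$, for some two-sided ideal $J$ of the enveloping algebra stable under the group. Taking tensor products gives a $K$-equivariant quotient $\mathcal A$ of $U(\mathfrak k)$ with $\operatorname{gr}\mathcal A=\mathbb C[\overline{\mathbb O}]$.

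Apply Theorem B to $\operatorname{Rees}(\mathcal A)\otimes_{\mathbb C[\hbar]}R$. The classical limit $G\times^K\overline{\mathbb O}$ is a reduced closed subscheme of $G$ with dense orbit $O$. So it is $\overline O$.

**The highest weight realization.** In either construction, let $J$ be the kernel of $U(\mathfrak k)\to\mathcal A$. Since $\mathbb O$ is a single $K$-orbit, two nonzero $K$-stable subspaces of $\mathbb C[\mathbb O]$ have nonzero product. Passing to leading terms in $\mathcal A$ shows that two nonzero $K$-stable ideals of $U(\mathfrak k)/J$ have nonzero product.

Hence $J$ is semiprime and $K$ permutes its minimal primes transitively. Thus $J=\bigcap_kk\cdot J_0$ with $J_0$ prime. The invariants $\mathcal A^{K^\circ}$ are finite-dimensional, so $J_0$ meets the centre of $U(\mathfrak k)$ in a maximal ideal. It is therefore primitive [Di, 8.5.7]. By Duflo's theorem [Du], $J_0=\operatorname{Ann}L_{\mathfrak k}(\nu)$ for some $\nu\in\mathfrak h^*$.

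So the image of $\mathcal U_R$ in $A$ is $A_\nu$, and $\pi$ factors through $\operatorname{Ind}A_\nu\subset B$. By Theorem C, $\ker\pi=\operatorname{Ann}L(t_\nu)$. ∎

## 8. Semisimple classes

### 8.1. Proof of Theorem D

(1) By Theorem B, embedded quantizations of $O$ correspond to admissible quotients $A$ of $\mathcal U_R$ with $A/\hbar=\mathbb C[\{0\}]$. Such an $A$ is $R$ with the trivial action. The quotient maps are exactly the maps $\underline x\mapsto\hbar\xi(x)$ with $\xi\in(\mathfrak k^*)^K[[\hbar]]$.

(2) This quotient is $A_\xi$, so Theorem C gives the first claim. The constructions in §§3–5 use neither $T$ nor the positive roots. Conjugation by $g\in G$ carries the elements $\Psi$ and $X_V$ for $s$ to those for $gsg^{-1}$, and fixes the morphisms of $\mathcal C$. So the kernel of $\pi$ depends only on the conjugacy class of the pair $(s,\xi)$.

(3) Let $I$ be the ideal of the quantization, and let $I'$ be the ideal generated by the listed elements. By (12), these elements are exactly the components of $(\mathbf 1\otimes I)^U$ and $(\mathfrak g\otimes I)^U$. Since $\mathcal O/I$ is flat, their reductions are $\mathfrak m_0$ and the components of all covariants $G\to\mathfrak g$ vanishing at $s$.

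These reductions generate the ideal of $O$. Indeed, by (3) the ideal $\mathfrak m_0$ cuts out $G\times^KY$, where $Y\subset\mathfrak k$ is defined by the invariants of positive degree. Also by (3), the inclusion $Y\to\mathfrak g$ is the restriction of a covariant $G\to\mathfrak g$. This covariant vanishes at $s$, and its components cut out the reduced point $0\in Y$.

So $\mathcal O/I'\to\mathcal O/I$ is bijective modulo $\hbar$. By Lemma 1, the multiplicity spaces of the source are finite over $R$. Those of the target are free. Nakayama's lemma gives $I'=I$. ∎

### 8.2. Finite form of the relations

Let $G$ be simply connected of rank $n$, with fundamental modules $V_i$ and characters $\chi_i$. Let $d_i\in(\mathfrak g\otimes\mathcal O)^U$ be any lift of the gradient of $\chi_i$ that is linear in the entries of $Q_{V_i}$.

The gradients generate the covariants $G\to\mathfrak g$ over $\mathbb C[G]^G$. To see this, restrict to $T$ and apply Cramer's rule. The Jacobian of the $\chi_i$ is the Weyl denominator up to a constant [St], and it divides every anti-invariant function.

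By Lemma 1 and Nakayama's lemma, the $d_i$ span $(\mathfrak g\otimes\mathcal O)^U$ over $R$ modulo the central relations. So the relations of Theorem D become
$$\operatorname{Tr}_qQ_{V_i}=\chi_i\big(sq^{2(\xi+\rho_{\mathfrak k})}\big)\quad(1\le i\le n),\qquad \sum_ic_id_i=0.$$
Here $c$ runs over a basis of $\{c\in R^n:\sum c_id_i(t_\xi)=0\}$. Every relation has degree one in the entries of the $Q_{V_i}$.

### 8.3. The borderline classes

For $A=A_\xi$, formula (11) becomes the numerical matrix
$$X_V=s\,q^{2\xi+C^{\mathfrak k}-C}\big|_V.$$
By Proposition 4, the image of $Q_V$ in the quantized class has the same minimal polynomial as this matrix.

Take $G=SO_N$ and $V=\mathbb C^N$. Let $s$ have the eigenvalue $-1$ with multiplicity $2$ and the eigenvalue $1$ with multiplicity $P\geq1$, as in [AM1]. Then $K$ contains $S(O_2\times O_P)$, so a $K$-invariant $\xi$ vanishes on $\mathfrak{so}_2\oplus\mathfrak{so}_P$.

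On these two eigenspaces, $X_V$ therefore acts by $-q^{2-N}$ and $q^{P-N}$. The coordinate of $t_\xi$ at the eigenvalue $-1$, in the ordering of [AM1], is $-q^{-P}$. These are the eigenvalues and the special weight condition found in [AM1]. Theorem D shows that this family exhausts the embedded quantizations of those classes.

### 8.4. Scope

All results concern formal $\hbar$, and explicit generators of the ideal are given only for semisimple classes. For a non-normal closure not covered by Theorem A(3), Theorem B shows that an embedded quantization exists exactly when $\mathbb C[\overline{\mathbb O}]$ deforms to an admissible $K$-equivariant quotient of $\mathcal U_R$. We do not decide that question here.
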